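# A short proof of the constant-factor approximation for fully planar edge-disjoint paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Mari, Mathieu, Schewior and Vygen proved that maximum edge-disjoint paths has a polynomial-time 32-approximation when the supply and demand edges together form a planar graph. We give a short elementary proof, with 7 in place of 32. The algorithm is greedy, and its analysis is one augmenting-path argument and a count. We use no linear programming, uncrossing, laminar families, T-joins, four colour theorem or approximation scheme. The same proof shows that the minimum multicut is at most 7 times the maximum integer multiflow.

## 1. Introduction

Let $G=(V,E)$ be a supply graph and $H=(V,D)$ a demand graph, and write $G+H=(V,E\,\dot\cup\,D)$. Parallel edges are allowed. A *$D$-cycle* is a cycle of $G+H$ with exactly one edge in $D$. The edge-disjoint paths problem asks for as many pairwise edge-disjoint $D$-cycles as possible.

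The main theorem of Huang, Mari, Mathieu, Schewior and Vygen [7, Theorem 1] says that this problem has a polynomial-time 32-approximation if $G+H$ is planar. We prove the following stronger statement.

**Theorem 1.** *There is a polynomial-time algorithm that, given $G$ and $H$ with $G+H$ planar, finds some number $k$ of pairwise edge-disjoint $D$-cycles, together with a set of at most $7k$ edges of $G+H$ that meets every $D$-cycle.*

Edge-disjoint $D$-cycles meet this set in different edges, so the optimum is at most $7k$. The algorithm is therefore a 7-approximation.

### Previous results

| Source | Ratio | Main ingredients |
|---|---|---|
| Huang et al. [7] | $32$ | ellipsoid method, rounding on trees, half-integral packing of $T$-cuts, four colour theorem |
| Garg, Kumar and Sebő [6] | $4$ | laminar LP optimum, rounding to a half-integral flow, four colour theorem |
| Garg and Kumar [5], with the last step of [6] | $4$ | primal-dual method with parity corrections, four colour theorem |
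| Schlomberg, Thiele and Vygen [10] | $3+\varepsilon$ | greedy packing of faces, laminar integral optimum, Baker's scheme |
| Schlomberg [9] | below $3.5$ | laminar LP optimum, a structure lemma for laminar families of cycles |

To our knowledge, [10] has the best approximation ratio and [9] the best bound on the integrality gap. The best bound on the ratio of minimum multicut to maximum integer multiflow is 4 [5]. Chekuri, Naves, Poremba and Shepherd [2] obtain a constant ratio for a wider class of instances by uncrossing flows and colouring string graphs.

The simplest earlier proof we know is the greedy one in [10]. It removes the edges that lie on no $D$-cycle and shows that the innermost $D$-cycles are then faces. It packs such faces by Baker's scheme and recurses. The analysis uncrosses an optimal solution into a laminar family, adds the algorithm's cycles to that family, and counts in its tree representation. For a weaker constant one can drop Baker's scheme, but the uncrossing and the laminar analysis remain. The LP and multicut bounds in [10] come from a separate, harder argument.

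### What is new

Our contribution is the simpler proof. We do not improve the best known constants. There are two ideas.

1. We compare the greedy solution with a set of edges meeting all $D$-cycles, built by the same recursion. No optimal solution, fractional or integral, is ever examined. So there is nothing to uncross and nothing to round.
2. We prove the one inequality this needs (Lemma 2) by finding a path and contracting it.

The complete proof is in Sections 2–4 and assumes only three textbook facts. It also gives the LP and multicut theorems of [7], with better constants (Section 5).

**Credit.** Repeatedly routing many disjoint faces is the strategy of [10]. Working at the leaves of a forest and contracting cycles is familiar from algorithms for 2-edge-connectivity, such as [1].

The case of Lemma 2 that we apply is an instance of the degree inequality of Williamson, Goemans, Mihail and Vazirani [11], whose method was applied to planar multiflows in [6]. That inequality is usually proved by uncrossing witness cuts into a laminar family; see [3] for a recent analysis of this kind. We prove our case from scratch, using the reachability argument of Ford and Fulkerson instead.

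## 2. Setting

Graphs may have loops and parallel edges. A loop is a cycle, and so is a pair of parallel edges. We identify paths and cycles with their edge sets.

A *cut* is the set $\delta(S)$ of edges with exactly one end in a vertex set $S$. It *separates* two vertices if exactly one of them is in $S$. We write $\delta(v)$ for $\delta(\{v\})$. For an edge set $F$ and a vertex set $T$, let $d_F(T)$ be the number of ends of edges of $F$ that lie in $T$, where a loop has two ends.

We use three standard facts (see [4]).

**Duality.** A connected plane graph $M$ has a connected planar dual $\Gamma$ on the same edge set. Every cycle of $M$ is a cut of $\Gamma$, and every cut of $\Gamma$ is a disjoint union of cycles of $M$. An embedding and its dual can be computed in polynomial time.

**Contraction.** The cuts of the contracted graph $\Gamma/X$ are exactly the cuts of $\Gamma$ that are disjoint from $X$. Contraction preserves connectivity and planarity.

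**Euler's formula.** Every nonempty simple planar graph has a vertex of degree at most 5. Hence any vertex set $L$ of a planar graph contains at least $|L|/6$ pairwise nonadjacent vertices. To find them, repeatedly take a vertex with at most five other neighbours in what remains of $L$, and remove it and those neighbours.

Treating components separately, we may assume that $G+H$ is connected. We work in its dual $\Gamma$ and call the edges of $D$ *red*.

In any connected graph with some red edges, a *$D$-cut* is a cut with exactly one red edge. A *cover* is a set of edges, red or not, that meets every $D$-cut.

By duality, every $D$-cycle of $G+H$ is a $D$-cut of $\Gamma$. Conversely, every $D$-cut of $\Gamma$ contains a $D$-cycle, which a graph search finds. So Theorem 1 reduces to the following task:

> Find $k$ pairwise disjoint $D$-cuts of $\Gamma$ and a cover with at most $7k$ edges.

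## 3. Thinning a cover

The following lemma does not use planarity.

**Lemma 2.** *Let $\Gamma$ be a connected graph with some red edges, and let $T$ be a vertex set such that*

$$\text{every $D$-cut separates two vertices of $T$ that are joined by a red path.}\tag{$*$}$$

*Then every cover $F$ contains a cover $F'$ with $d_{F'}(T)\le 2|T|$.*

**Proof.** We use induction on $|T|$. If there is no $D$-cut, take $F'=\emptyset$. Otherwise $(*)$ gives a red path $P$ from some $a\in T$ to some $b\in T\setminus\{a\}$.

Allow travel only on red edges and edges of $F$. Make the edges of $P\setminus F$ one-way, in the direction from $a$ to $b$. All other allowed edges are two-way.

*Step 1: there is a path $Q$ from $b$ to $a$ that obeys these rules.* Let $S$ be the set of vertices reachable from $b$, and suppose $a\notin S$. No two-way edge lies in $\delta(S)$. The path $P$ starts outside $S$, ends in $S$, and cannot leave $S$ once it has entered. So $P$ has exactly one edge in $\delta(S)$. Thus $\delta(S)$ is a $D$-cut disjoint from $F$, a contradiction.

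*Step 2: every $D$-cut that meets $P\cup Q$ meets $F\cap Q$.* Suppose a $D$-cut meets $P\cup Q$ but not $F\cap Q$. The closed walk formed by $P$ and then $Q$ crosses the cut in both directions. All edges of the walk outside $F\cap Q$ are red, so every crossing uses the single red edge $e$ of the cut. Neither path repeats an edge, so $P$ uses $e$ in one direction and $Q$ uses it in the other. By the rules, $e\in F\cap Q$, a contradiction.

*Step 3: contract $P\cup Q$.* Let $t\ge2$ be the number of vertices of $T$ on $Q$. Both ends of $Q$ lie in $T$, so $d_Q(T)=2t-2$. The contraction merges these $t$ vertices, so the image $T'$ of $T$ has at most $|T|-t+1$ vertices.

The $D$-cuts of the contracted graph are the $D$-cuts of $\Gamma$ that avoid $P\cup Q$. Hence $F\setminus(P\cup Q)$ is a cover of it. It also satisfies $(*)$ with $T'$, since red paths become red walks. By induction it has a cover $F''\subseteq F$ with $d_{F''}(T')\le2|T'|$.

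By Step 2, $F'=F''\cup(F\cap Q)$ is a cover of $\Gamma$. Every end of an edge of $F''$ that lies in $T$ becomes an end in $T'$, so

$$d_{F'}(T)\le 2|T'|+(2t-2)\le 2|T|. \qquad\blacksquare$$

The proof constructs $F'$ in polynomial time. At each stage, take any red path between two distinct vertices of $T$, and stop when there is none.

## 4. The algorithm and the proof of Theorem 1

**Algorithm.** While $\Gamma$ has a red edge, do one of the following.

- **(a)** If there is a red cycle, contract it.
- **(b)** Otherwise the red edges form a forest. Let $L$ be its set of leaves, that is, the vertices incident with exactly one red edge. Choose pairwise nonadjacent vertices $I\subseteq L$ with $|I|\ge|L|/6$. Output the cuts $\delta(v)$ for $v\in I$, and contract their union $X$.

In terms of $G+H$, step (a) discards demands whose ends are no longer joined by supply edges. Step (b) routes demands around faces that have exactly one demand edge on their boundary.

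Each step takes polynomial time and removes at least one edge. Each output cut is a $D$-cut of the current graph, and hence of the original one. Cuts output in the same step are disjoint because the vertices of $I$ are nonadjacent. They are disjoint from all later cuts because their edges are contracted.

It remains to prove the following.

**Claim.** *If the algorithm outputs $k$ cuts when run on $\Gamma$, then $\Gamma$ has a cover with at most $7k$ edges.*

**Proof.** We use induction on the number of steps. If there is no red edge, the empty set is a cover.

Suppose the first step contracts a red cycle $C$. A cut meets a cycle in an even number of edges, so no $D$-cut meets $C$. Thus the cover of $\Gamma/C$ given by induction is also a cover of $\Gamma$.

Suppose the first step is (b). By induction, $\Gamma/X$ has a cover $F_0$ with $|F_0|\le7(k-|I|)$. Then $F_0\cup X$ is a cover of $\Gamma$.

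The set $T=L$ satisfies $(*)$. Indeed, the red edge of a $D$-cut lies on a red path between two leaves, and this path crosses the cut exactly once. So Lemma 2 gives a cover $F\subseteq F_0\cup X$ with $d_F(L)\le2|L|$.

Every leaf $v$ is incident with an edge of $F$, because $\delta(v)$ is a $D$-cut. Every edge of $X$ has an end in $I$. Therefore

$$|F\cap X|\ \le\ d_F(I)\ \le\ 2|L|-|L\setminus I|\ =\ |L|+|I|\ \le\ 7|I|. \tag{1}$$

Hence $|F|\le|F_0|+|F\cap X|\le7k$. $\blacksquare$

The cover is constructed with at most one application of Lemma 2 per step, so it too is found in polynomial time. This completes the proof of Theorem 1.

## 5. Further consequences

Nothing in this section is needed for Theorem 1.

**The integrality gap.** A fractional packing of $D$-cycles puts total weight at most 1 on each edge, and every $D$-cycle meets the cover. So its value is at most $7k$. The natural LP therefore has integrality gap at most 7, where [7] proved 32.

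**Capacities and multicuts.** The usual primal-dual step extends the proof to capacities, which may be given in binary.

**Theorem 3.** *Let $G+H$ be planar, with nonnegative integer capacities $u$ on its edges. In polynomial time one can find $k$ $D$-cycles, counted with multiplicity, that use each edge $e$ at most $u(e)$ times, and an edge set $F$ with $u(F)\le7k$ that meets every $D$-cycle.*

**Proof.** In step (b), choose $I$ and $X$ as before and let $\lambda=\min_{e\in X}u(e)$. Output each $\delta(v)$, $v\in I$, with multiplicity $\lambda$. Obtain new capacities $u'$ by subtracting $\lambda$ on $X$, and contract only the nonempty set $X_0=\{e\in X:u'(e)=0\}$. Every step still removes an edge, and the output respects the capacities.

The induction changes only for step (b). The graph $\Gamma/X_0$ has a cover $F_0$ with $u'(F_0)\le7(k-\lambda|I|)$. Apply Lemma 2 with $T=L$ to the cover $F_0\cup X_0$ of $\Gamma$. The resulting cover $F$ satisfies $u'(F)\le u'(F_0)$, and (1) holds for the same reasons as before. Hence

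$$u(F)=u'(F)+\lambda\,|F\cap X|\le7k. \qquad\blacksquare$$

In the integer multiflow problem, demand edges have distinct ends and unlimited capacity. A *multicut* is a set of supply edges that meets every $D$-cycle.

Apply Theorem 3 with capacity $7u(E)+1$ on each demand edge. Every $D$-cycle uses a supply edge, so $k\le u(E)$. Thus $u(F)\le7u(E)$, and $F$ contains no demand edge. So $F$ is a multicut whose capacity is at most 7 times the value of an integer multiflow. This proves [7, Theorem 2] with 7 in place of 64.

**The constant.** A planar graph can be four-coloured in polynomial time [8]. If one is willing to use this, step (b) can take $|I|\ge|L|/4$. Inequality (1) then gives 5 in place of 7 in all our results.
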